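# Asymptotic behavior of all positive solutions of the fractional Brezis–Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the limiting behavior of the positive solutions of the Brezis–Nirenberg problem for the spectral fractional Laplacian. The classification holds in every smooth bounded domain and every dimension $n>2s$, with no assumption on the energy. Besides the blow-up rate found by Choi, Kim and Lee for least energy solutions, we find a second rate and show that it occurs. We also prove local uniqueness of multi-bubble solutions, and uniqueness in convex domains, for all $n\ge4s$.

## 1. Introduction

This paper concerns the nonlocal problem
$$\mathcal A_su=u^p+\varepsilon u,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{1.1}$$
Here $\Omega\subset\mathbb R^n$ is a smooth bounded connected domain and $\mathcal A_s$ is the $s$-th power of its Dirichlet Laplacian. Throughout, $0<s<1$, $m:=n-2s>0$ and $p=(n+2s)/m$.

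Let $\Gamma(x)=\mathfrak a|x|^{-m}$ be the fundamental solution of $(-\Delta)^s$. Let $G(x,y)=\Gamma(x-y)-H(x,y)$ be Green's function of $\mathcal A_s$, and $\tau(x)=H(x,x)$ the Robin function. The bubbles
$$w_{\lambda,\xi}(x)=\mathfrak c\Big(\frac{\lambda}{\lambda^2+|x-\xi|^2}\Big)^{m/2}$$
are normalized by $w=\Gamma*w^p$. We put $c_1=\int w_{1,0}^p$ and, if $n>4s$, $c_2=\int w_{1,0}^2$.

Choi, Kim and Lee [CKL] extended the theorems of Han [H] and Rey [R] to (1.1). They assumed that $n>4s$ and that the solutions $u_\varepsilon$ asymptotically minimize the Sobolev quotient. They proved that $u_\varepsilon$ concentrates at one critical point $x_0$ of $\tau$, that $\|u_\varepsilon\|_\infty u_\varepsilon$ tends to a multiple of $G(\cdot,x_0)$, and that
$$\varepsilon\|u_\varepsilon\|_\infty^{2(n-4s)/m}\quad\text{has a finite positive limit.}\tag{1.2}$$
We remove both hypotheses.

A *configuration* is a point $\theta=(\lambda_1,\dots,\lambda_k,\sigma_1,\dots,\sigma_k)$ with $\lambda_i>0$ and distinct $\sigma_i\in\Omega$. With $q_i=c_1\lambda_i^{m/2}$, set
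$$\mathcal G_\theta=\sum_iq_iG(\cdot,\sigma_i),\qquad Q(\theta)=\sum_iq_i^2\tau(\sigma_i)-\sum_{i\ne j}q_iq_jG(\sigma_i,\sigma_j),\qquad S(\theta)=\sum_i\lambda_i^{2s},$$
and $\Sigma_k=\{S=1\}$. We say that a sequence $u_\varepsilon$, $\varepsilon\to0$, *blows up at $\theta\in\Sigma_k$ with scale* $\mu=\mu_\varepsilon\to0$ if there are points $x_i=x_{i,\varepsilon}\to\sigma_i$ such that, uniformly in $\Omega$,
$$u_\varepsilon=\sum_i\big(w_{\lambda_i\mu,x_i}-\mu^{m/2}q_iH(\cdot,\sigma_i)\big)+o(\mu^{m/2}r^{-m}),\qquad r(x):=\mu+\min_i|x-x_i|.\tag{1.3}$$
In that case $\mu^{m/2}\|u_\varepsilon\|_\infty\to\mathfrak c(\min_i\lambda_i)^{-m/2}$.

**Theorem 1.1.** *There are constants $C$ and $k_0$, depending only on $\Omega$ and $s$, with the following properties.*

1. *Every solution of (1.1) with $\varepsilon>0$ satisfies $\|u\|_\infty\int_\Omega(u^p+\varepsilon u)\le C$. In particular $\int_\Omega|\mathcal A_s^{1/2}u|^2\le C$.*
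2. *Every sequence of solutions with $\varepsilon\to0^+$ has a subsequence which either converges uniformly to a solution of (1.1) with $\varepsilon=0$, or blows up at some $\theta\in\Sigma_k$ with $k\le k_0$. In the second case $\mu^{-m/2}u_\varepsilon\to\mathcal G_\theta$ in $C^\infty_{\rm loc}(\Omega\setminus\{\sigma_1,\dots,\sigma_k\})$.*

Let $\omega_n$ be the volume of the unit ball, let $\ell_0=n\omega_n\mathfrak c^2$, and put
$$\ell(\mu)=\begin{cases}c_2\,\mu^{4s-n}&\text{if }n>4s,\\ \ell_0\log(1/\mu)&\text{if }n=4s,\\ \frac m{2s}\int_\Omega\mathcal G_\theta^2&\text{if }n<4s.\end{cases}$$

**Theorem 1.2.** *Suppose that solutions $u_\varepsilon$, $\varepsilon\to0^+$, blow up at $\theta\in\Sigma_k$ with scale $\mu$.*

1. *The configuration $\theta$ is a critical point of $Q|_{\Sigma_k}$, and $\varepsilon\ell(\mu)\to\frac m{2s}Q(\theta)$. Hence $Q(\theta)\ge0$, with equality if $n<4s$.*
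2. *If $Q(\theta)=0$, then the finite part*
$$V(\theta)=\lim_{\delta\to0}\Big[\int_{\Omega\setminus\bigcup_iB(\sigma_i,\delta)}\mathcal G_\theta^{p+1}-\omega_n\delta^{-n}\sum_i(\mathfrak aq_i)^{p+1}\Big]$$
*exists, and $\varepsilon\ell(\mu)\mu^{-2s}\to-\frac m{2s}V(\theta)$.*

For least energy solutions $k=1$ and $Q=c_1^2\tau>0$. We thus recover Theorems 1.1 and 1.2 of [CKL], and for $n=4s$ we obtain $\varepsilon\log\|u_\varepsilon\|_\infty\to sc_1^2\tau(x_0)/\ell_0$.

One might expect (1.2) to hold for every blow-up sequence when $n>4s$. This is false.

**Theorem 1.3.** *There is $n_0$ such that, for all $n\ge n_0$ and all $s\in(0,1)$, some smooth solid torus $\Omega\subset\mathbb R^n$ carries solutions $u_\varepsilon$, $\varepsilon\to0^+$, for which $\varepsilon\|u_\varepsilon\|_\infty^2$ has a finite positive limit.*

Theorem 1.2(1) has a converse. Its existence part for $n>4s$ is due to [CKL, Theorem 1.4].

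**Theorem 1.4.** *Let $n\ge4s$, and let $\theta^0$ be a nondegenerate critical point of $Q|_{\Sigma_k}$ with $Q(\theta^0)>0$. Then there is a family of solutions $u^{\theta^0}_\varepsilon$, defined for all small $\varepsilon>0$, which blows up at $\theta^0$. Any sequence of solutions blowing up at $\theta^0$ eventually belongs to this family.*

**Theorem 1.5.** *Let $\Omega$ be star-shaped and let $\varepsilon>0$ be small.*

1. *If $n<4s$, then (1.1) has no solution.*
2. *Let $n\ge4s$, and suppose that all critical points of all the functions $Q|_{\Sigma_k}$ are nondegenerate. Then their total number, up to permutation of the indices, is finite and equals the number of solutions of (1.1).*
3. *If $n\ge4s$ and $\Omega$ is convex, then (1.1) has exactly one solution.*

Two questions remain open. When $Q(\theta)=V(\theta)=0$, Theorem 1.2 gives only $\varepsilon\ell(\mu)=o(\mu^{2s})$. We also do not know whether blow-up with $Q(\theta)=0$ occurs in low dimensions.

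The closest nonlocal result is due to Choi and Kim [CK]. They classified solutions of bounded energy for the slightly subcritical equation $\mathcal A_su=u^{p-\varepsilon}$. For the integral fractional Laplacian, [NPX] proves interior compactness theorems, while [DK] and [DIS] study solutions with one bubble.

For $s=1$, the role of $Q$ goes back to Bahri, Li and Rey [BLR]. The counterparts of Theorems 1.1(2) and 1.2(1) were proved by König and Laurain [KL1, KL2]. In the degenerate case $Q=0$ with $n\ge4$, they obtain an upper bound corresponding to $\varepsilon\ell(\mu)=O(\mu^{2s})$, but not the limit. Also for $s=1$, local uniqueness and the number of solutions in high dimensions are treated in [CLP], and multi-bubble solutions for $n=4$ are constructed in [PRV].

Theorem 1.1(1) is a global form of Schoen's Harnack inequality. We prove it by moving spheres, in the manner of [LZ, JLX, CK], together with a boundary estimate modeled on [FLN]. It makes the number of bubbles finite and their heights comparable. The locations and both rates then come from one Pohozaev identity for the integral equation. The use of analyticity in the degenerate case follows an idea of [KL1]. For Theorem 1.4 we use a reduction in weighted $L^\infty$ norms, as in [DFM]. We keep the bubbles fixed and put the parameters into the kernel, which makes differentiation with respect to them harmless.

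Section 2 collects the tools. Sections 3 and 4 prove Theorems 1.1 and 1.2. Section 5 proves Theorems 1.4 and 1.5, and Section 6 proves Theorem 1.3. Two computations are postponed to the appendices.

**Notations.**

- For a kernel $L$ we write $L[f]=\int_\Omega L(\cdot,y)f(y)\,dy$ and $\langle L;f\rangle=\int_\Omega fL[f]$.
- $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\delta\}$ and $\mathcal C=\Omega\times[0,\infty)$. We identify $x$ with $(x,0)$.
- The constant $C$ may change from line to line, and the index $\varepsilon$ is often omitted.

## 2. Preliminaries

### 2.1. Green's function

Let $\Gamma_\kappa$ and $G_\kappa=\Gamma_\kappa-H_\kappa$ be the fundamental solution and the Dirichlet Green function of $-\Delta+\kappa$. Then
$$G=\frac{\sin\pi s}{\pi}\int_0^\infty\kappa^{-s}G_\kappa\,d\kappa,\tag{2.1}$$
and likewise for $\Gamma$ and $H$. In particular $0<G<\Gamma$.

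**Lemma 2.1.**

1. *$H$ is real analytic in $\Omega\times\Omega$. Its $x$-derivatives are bounded on $\Omega_\delta\times\Omega$, and all its derivatives are bounded on $\Omega_\delta\times\Omega_\delta$. For $x,y\in\Omega_\delta$ with $|x-y|\ge4\delta$, the derivatives of $G$ are $O(|x-y|^{-m})$. These bounds do not depend on $\Omega$.*
2. *If $\Omega$ is star-shaped about $x_*$ and $\mathcal E=(x-x_*)\cdot\nabla_x+(y-x_*)\cdot\nabla_y$, then $(\mathcal E+m)H>0$.*

*Proof.* (1) By the maximum principle, $0<H_\kappa(x,y)\le\Gamma_\kappa(\operatorname{dist}(x,\partial\Omega))$. The function $H_\kappa\cos(\sqrt\kappa\,t)$ is harmonic in $(x,t)$, and $H_\kappa\cos(\sqrt{2\kappa}\,t)$ is harmonic in $(x,y,t)$. Apply the Cauchy estimates for harmonic functions and integrate in $\kappa$. The same argument applies to $G_\kappa\le\Gamma_\kappa$ off the diagonal.

(2) Let $x_*=0$. By scaling, $(\mathcal E+m)H=-\frac d{dt}H^{t\Omega}\big|_{t=1}$. Each $H_\kappa^{t\Omega}$ is nonincreasing in $t$. By Hadamard's formula and Hopf's lemma, its derivative at $t=1$ is
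$$-\int_{\partial\Omega}\partial_\nu G_\kappa(z,x)\,\partial_\nu G_\kappa(z,y)\,z\cdot\nu\,dS_z<0.$$
Fatou's lemma in (2.1) concludes the proof. ∎

For $r$ as in (1.3), we shall use the standard convolution estimates
$$\Gamma*r^{-\gamma-2s}\le Cr^{-\gamma}\quad(0<\gamma<m),\qquad \Gamma*(\mu^\delta r^{-n-\delta})\le Cr^{-m}\quad(\delta>0).\tag{2.2}$$
The first, with $\gamma$ close to $m$, gives $G[r^{-m}]\le Cr^{-m}$.

### 2.2. Solutions, extensions and bubbles

Weak solutions of (1.1) are bounded [BCPS, Section 5]. They are therefore exactly the positive solutions $u\in C(\overline\Omega)$ of $u=G[f]$, where $f=u^p+\varepsilon u$. Testing with the first eigenfunction shows that $\varepsilon$ is bounded above. Lemma 2.1 and the Schauder estimates for $\Gamma$ show that a bounded solution of such an equation is smooth wherever it is positive. The local estimates depend only on $\|f\|_{L^1}$ and on local upper and lower bounds for $u$.

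The extension of $u$ (see [CS, ST]) is
$$\bar u(x,t)=c_s\int_0^\infty\xi^{s-1}e^{-t^2/4\xi}\,(e^{\xi\Delta}f)(x)\,d\xi,\tag{2.3}$$
where $e^{\xi\Delta}$ is the Dirichlet heat semigroup. We set $\bar u=0$ outside $\mathcal C$. Then $\bar u$ is continuous, has finite weighted energy, and satisfies $0\le\bar u\le\|u\|_\infty$. In $\mathcal C$ it solves
$$\operatorname{div}(t^{1-2s}\nabla\bar u)=0,\qquad \partial_\nu^s\bar u:=-C_s^{-1}\lim_{t\to0}t^{1-2s}\partial_t\bar u=f.$$
Here $c_s$ and $C_s$ are positive constants.

We use two known facts about the bubbles.

- Every bounded positive solution of $w=\Gamma*w^p$ is some $w_{\lambda,\xi}$ [CLO, L].
- The bounded solutions of $\psi=\Gamma*(pw_{\lambda,\xi}^{p-1}\psi)$ are spanned by $\partial_\lambda w_{\lambda,\xi}$ and the $\partial_{\xi_l}w_{\lambda,\xi}$ [DDS].

### 2.3. A Pohozaev identity

For $X\in C_c^\infty(\Omega;\mathbb R^n)$, put $D_X=X\cdot\nabla+\frac m{2n}\operatorname{div}X$ and $K_X=(D_X^x+D_X^y)G$. We have
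$$(D_X^x+D_X^y)\Gamma(x-y)=m\Gamma(x-y)\Big[\frac{\operatorname{div}X(x)+\operatorname{div}X(y)}{2n}-\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big].\tag{2.4}$$
Hence $|K_X|\le C|x-y|^{-m}$.

Suppose that $X=\alpha x+\beta$ near a closed ball $B$, with $\alpha\in\mathbb R$ and $\beta\in\mathbb R^n$. Then (2.4) vanishes near $B\times B$. By Lemma 2.1, $K_X$ and all its $x$-derivatives are then bounded and continuous on $B\times\Omega$.

**Lemma 2.2.** *Let $U=G[F]$ be bounded, where $F=\mu^{2s}U_+^p+\varepsilon U+Z$, $\varepsilon\in\mathbb R$ and $Z\in C_c^\infty(\Omega)$. If $U>0$ on the support of $X$, then*
$$\langle K_X;F\rangle+\frac{2s\varepsilon}n\int U^2\operatorname{div}X=2\int Z\,D_XU.$$

*Proof.* The functions $U$ and $F$ are smooth near the support of $X$. Let $\Phi_t$ be the flow of $X$, and let $F_t\,dx$ be the image of $F\,dx$ under $\Phi_t$. Differentiate the identity $\langle G(\Phi_t\cdot,\Phi_t\cdot);F\rangle=\langle G;F_t\rangle$ at $t=0$, and add $\frac mn\int FU\operatorname{div}X$ to both sides. This gives $\langle K_X;F\rangle=2\int FD_XU$. Finally, $\int U_+^pD_XU=0$ and $\int UD_XU=-\frac sn\int U^2\operatorname{div}X$. ∎

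## 3. The asymptotic behavior of arbitrary solutions

In this section $u$ solves (1.1) with $\varepsilon>0$. We write $M=\|u\|_\infty$ and $\mu=M^{-2/m}$.

### 3.1. Moving spheres and the a priori bound

Fix $z\in\mathbb R^n$ and $R>0$. For $0<a<R$ and $Y\in\overline{\mathbb R^{n+1}_+}$, put
$$Y^a=z+\frac{a^2(Y-z)}{|Y-z|^2},\qquad\bar u^a(Y)=\Big(\frac a{|Y-z|}\Big)^m\bar u(Y^a),\qquad A_a=\{a<|Y-z|<R\}.$$

**Lemma 3.1.** *Let $0<a_0<R$. Suppose that for every $a\in(0,a_0]$:*

*(i) if $Y\in A_a$ and $Y^a\in\mathcal C$, then $Y\in\mathcal C$;*

*(ii) $\bar u^a\le\bar u$ on $\{|Y-z|=R\}$.*

*Then $\bar u^a\le\bar u$ in $A_a$ for all $a\le a_0$. In particular,*
$$u(z+2h)\ge2^{-m/2}u(z+h)\qquad\text{if }\sqrt2|h|\le a_0\text{ and }2|h|<R.\tag{3.1}$$

*Proof.* Let $u^a$ be the trace of $\bar u^a$. In $O=\{Y\in A_a:Y^a\in\mathcal C\}\subset\mathcal C$, the function $\bar u^a$ solves the extension equation, with
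$$\partial_\nu^s\bar u^a=(u^a)^p+\varepsilon(a/|x-z|)^{4s}u^a.\tag{3.2}$$
Let $E_a=\{x\in A_a:u^a(x)>u(x)\}\subset\Omega$. For $\delta>0$, the function $(\bar u^a-\bar u-\delta)_+1_{A_a}$ has compact support in $O$. Test both equations with it, use the Sobolev trace inequality, and let $\delta\to0$. This yields
$$\|u^a-u\|^2_{L^{p+1}(E_a)}\le C\int_{A_a}t^{1-2s}|\nabla(\bar u^a-\bar u)_+|^2\le C(M^{p-1}+\varepsilon)|E_a|^{2s/n}\|u^a-u\|^2_{L^{p+1}(E_a)}.$$
So $\bar u^a\le\bar u$ in $A_a$ whenever $|E_a|$ is below a threshold independent of $a$.

Let $b\in[0,a_0]$ be maximal such that the conclusion holds for $0<a\le b$. Suppose that $b<a_0$, and set $u^0=0$. We claim that $u^b<u$ in $\Omega\cap\{b<|x-z|<R\}$.

This is clear if $b=0$. Otherwise, a point $x$ of equality lies in $O$, and (3.2) gives
$$\partial_\nu^s(\bar u-\bar u^b)(x)=\varepsilon\big(1-(b/|x-z|)^{4s}\big)u(x)>0.$$
Then $\bar u<\bar u^b$ at $(x,t)$ for small $t>0$, which is impossible.

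By the claim and dominated convergence, $|E_a|\to0$ as $a\downarrow b$. This contradicts the maximality of $b$. For (3.1), take $a=\sqrt2|h|$. ∎

**Lemma 3.2.** *There is $\delta=\delta(\Omega)>0$ such that every $x\in\Omega\setminus\Omega_\delta$ satisfies $u(x)\le2^{m/2}\inf_Bu$ for some ball $B\subset\Omega_\delta$ of radius $\delta$.*

*Proof.* Take the boundary point nearest to $x$ as the origin, with inner normal $e_n$. For some $\varrho=\varrho(\Omega)$, the set $\Omega\cap B(0,10\varrho)$ is the region above a graph of slope at most $1/100$.

Let $|z+\varrho e_n|\le\varrho/10$, $a_0=2\varrho$ and $R=6\varrho$. Each $y\in\Omega\cap B(z,2\varrho)$ satisfies $(y-z)_n\ge0.8\varrho$. Hence the ray $\{z+\vartheta(y-z):\vartheta\ge1\}$ stays in $\Omega$ inside $B(z,R)$, which gives (i). If $|Y-z|=R$, then $|Y^a-z|<0.8\varrho$, so $\bar u^a(Y)=0$. This gives (ii).

Now put $\delta=\varrho/30$ and $B=B(\varrho e_n,\delta)$. For $y\in B$, apply (3.1) with $z=2x-y$ and $h=y-x$. ∎

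*Proof of Theorem 1.1(1).* By Lemma 3.2, $\int_\Omega f\le C\int_{\Omega_\delta}f$, and $u(x_0)\ge2^{-m/2}M$ at some $x_0\in\Omega_\delta$. By (2.3) and the positivity of the heat kernel, $\bar u\ge c_K\int_\Omega f$ on each compact set $K\subset\mathcal C$, with $c_K>0$.

Suppose that $M\int f\to\infty$ along a sequence. Then $M\to\infty$. Fix $y\ne0$, and take $z=x_0-\mu y$, $a_0=\sqrt2\mu|y|$ and $R=\delta/2$. Eventually (i) is trivial. Condition (ii) also holds eventually, because on $\{|Y-z|=R\}$
$$\bar u^a\le(a_0/R)^mM=C_yM^{-1}=o\Big(\int f\Big).$$
Thus (3.1) gives $\liminf M^{-1}u(x_0+\mu y)\ge2^{-m}$ for every $y$. On the other hand,
$$1\ge\frac{u(x_0)}M\ge\int\mu^mG(x_0,x_0+\mu y)\Big(\frac{u(x_0+\mu y)}M\Big)^pdy.$$
Fatou's lemma now gives $1\ge2^{-mp}\int_{\mathbb R^n}\Gamma=\infty$, a contradiction. ∎

### 3.2. Bubbles and a uniform bound

Let $\varepsilon\to0$ and $M\to\infty$. We pass to subsequences freely. The function $U=\mu^{-m/2}u$ satisfies
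$$U=G[F],\qquad F=\mu^{2s}U_+^p+\varepsilon U,\tag{3.3}$$
and $\int F\le C$ by Theorem 1.1(1).

**Lemma 3.3.** *There are $1\le k\le k_0$, numbers $\lambda_i>0$, and points $x_i\to\sigma_i\in\Omega$ with $|x_i-x_j|/\mu\to\infty$ for $i\ne j$, such that*
$$M^{-1}u(x_i+\mu\,\cdot)\to w_{\lambda_i,0}\ \text{ locally uniformly},\qquad\lim_{R\to\infty}\limsup_{\varepsilon\to0}\sup_{r\ge R\mu}\frac uM=0.\tag{3.4}$$

*Proof.* Lemma 3.2 gives $u^p\le C/M$ outside $\Omega_\delta$. So points $x$ at which $u(x)/M$ stays away from zero lie in $\Omega_\delta$.

For such points put $v=M^{-1}u(x+\mu\,\cdot)$ and $g=v^p+\varepsilon\mu^{2s}v$. Then $g$ is bounded in $L^1\cap L^\infty$, and $v=\Gamma*g+O(\mu^m)$ locally uniformly. Hence $v$ converges locally uniformly to a nonzero solution of $w=\Gamma*w^p$ with $0\le w\le1$. After recentering, the limit is $w_{\lambda,0}$ with $\lambda^{m/2}\ge\mathfrak c$. It accounts for a mass $c_1\lambda^{m/2}\ge c_1\mathfrak c$ of $F$.

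Start at a maximum point of $u$, and select a new point as long as the second assertion in (3.4) fails. Since $\int F\le C$, the process stops after a bounded number of steps. ∎

**Proposition 3.4.** *We have $U\le Cr^{-m}$ in $\Omega$.*

*Proof.* Put $P=(u^{p-1}1_{\{r\ge R\mu\}}+\varepsilon)1_\Omega$. Since $F\le PU+\mu^{-n}1_{\{r<R\mu\}}$, (2.2) gives
$$U\le\Gamma*(PU)+C_Rr^{-m}.$$

We claim that $\|\Gamma*P\|_\infty$ is as small as we wish if $R$ is large and then $\varepsilon$ is small. Let $v=M^{-1}(u1_{\{r\ge R\mu\}})(\mu\,\cdot)$. Choose $t$ with $\frac p{p-1}<t<\frac n{2s}$, which is possible because $n>2s$. Splitting $\Gamma$ at $|y|=1$, we get
$$\|\Gamma*P\|_\infty\le C\varepsilon+C\|v^{p-1}\|_\infty+C\|v^{p-1}\|_{L^t}.$$
The claim follows from (3.4) and the bound $\int v^p\le C$.

Next, $r(x)\le|x-y|+r(y)$ implies the "3G inequality"
$$r(x)^m\,\Gamma(x-y)\,r(y)^{-m}\le C\Gamma(x-y)+C\sum_i\Gamma(x_i-y).$$
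Therefore $\|r^mU\|_\infty\le C\|\Gamma*P\|_\infty\|r^mU\|_\infty+C_R$, and the first term on the right can be absorbed. ∎

In particular,
$$|F|\le C\mu^{2s}r^{-n-2s}+C|\varepsilon|r^{-m}.\tag{3.5}$$

**Lemma 3.5.** *The points $\sigma_1,\dots,\sigma_k$ are distinct.*

*Proof.* Suppose that $d=\min_{i\ne j}|x_i-x_j|=|x_1-x_2|\to0$. Let $X_0$ be a smooth vector field which equals $y$ for $|y|\le1/4$ and vanishes for $|y|\ge1/2$. Put $X=dX_0((\cdot-x_1)/d)$.

Where $\operatorname{div}X<0$ we have $U\le Cd^{-m}$. So Lemma 2.2 gives $\langle K_X;F\rangle\le C\varepsilon d^{n-2m}$. The contribution of $H$ to the left side is bounded. Let $K_0$ be the kernel (2.4) for $X_0$, and let $\tilde F=d^nF(x_1+d\,\cdot)$. Multiplying by $d^m$, we find
$$\limsup\iint K_0(y,y')\tilde F(y)\tilde F(y')\,dy\,dy'\le0.\tag{3.6}$$

Let $I\supset\{1,2\}$ be the set of those $j$ for which $(x_j-x_1)/d$ has a finite limit $y_j$. The functions $\tilde F$ have bounded mass. By (3.4) and (3.5), they converge vaguely to $\sum_{j\in I}q_j\delta_{y_j}$, and uniformly to $0$ on the annulus $\{1/8\le|y|\le3/4\}$.

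Pairs $(y,y')$ with a point in this annulus therefore contribute $o(1)$ to (3.6). Among the other pairs, $K_0$ vanishes unless $|y|<1/8$ and $|y'|>3/4$, or vice versa. There it is continuous and decays at infinity. Hence the integral in (3.6) tends to $mq_1\sum_{j\in I\setminus\{1\}}q_j\Gamma(y_j)>0$, a contradiction. ∎

### 3.3. Proof of Theorem 1.1(2)

If $M$ is bounded, we use the compactness of $G$ on $C(\overline\Omega)$. The limit is nonzero, because $M\le C(M^p+\varepsilon M)$.

If $M\to\infty$, put $W_i=\mu^{-m/2}w_{\lambda_i\mu,x_i}$ and $F_0=\mu^{2s}\sum W_i^p$. By (3.4) and Proposition 3.4, $\mu^{2s}U^p-F_0=o(\mu^sr^{-n-s})$ uniformly in $\Omega$. So (2.2) gives $U=G[F_0]+o(r^{-m})$.

Now $\Gamma*F_0=\sum W_i$, and $H(x,\cdot)$ is Lipschitz near each $\sigma_i$, uniformly in $x$. Hence
$$G[F_0]=\sum_i\big(W_i-q_iH(\cdot,\sigma_i)\big)+o(1).$$
This proves (1.3). Multiplying $\mu$ by a constant, we arrange that $S(\theta)=1$. The smooth convergence follows from the local estimates of Section 2.2. ∎

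## 4. Location of the blow-up points and the two rates

For use in Section 6, we allow $\varepsilon\to0$ to have either sign. We assume only (3.3) and (1.3).

Then (3.5) holds, $F\rightharpoonup\sum q_i\delta_{\sigma_i}$, and $U$ is eventually positive on each compact subset of $\Omega$. Fix small closed balls $B_i$ centered at $\sigma_i$. By (1.3),
$$\int_{B_i}U^2=(\lambda_i^{2s}+o(1))\ell(\mu)\quad\text{if }n\ge4s,\qquad U\to\mathcal G_\theta\ \text{ in }L^2(\Omega)\quad\text{if }n<4s.\tag{4.1}$$

We use fields with $X=\alpha_i(x-\sigma_i)+\beta_i$ near $B_i$. The *dilation field* is one with all $\alpha_i=1$ and $\beta_i=0$. For every configuration $\hat\theta$ near $\theta$, the definitions give
$$\sum_{i,j}\hat q_i\hat q_jK_X(\hat\sigma_i,\hat\sigma_j)=-\sum_i\big(\alpha_i\hat\lambda_i\,\partial_{\lambda_i}Q(\hat\theta)+X(\hat\sigma_i)\cdot\nabla_{\sigma_i}Q(\hat\theta)\big).\tag{4.2}$$

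*Proof of Theorem 1.2(1).* The quantity $\langle K_X;F\rangle$ tends to (4.2) with $\hat\theta=\theta$. Apply Lemma 2.2 with the dilation field. By (4.1) and the homogeneity relation $\sum\lambda_i\partial_{\lambda_i}Q=mQ$, we get $\varepsilon\ell(\mu)\to\eta:=\frac m{2s}Q(\theta)$. Arbitrary $\alpha_i$ and $\beta_i$ then give $\nabla Q(\theta)=\eta\nabla S(\theta)$. ∎

*Proof of Theorem 1.2(2).* Now $\nabla Q(\theta)=0$. Write $\mathcal G=\mathcal G_\theta=q_i\Gamma(\cdot-\sigma_i)+h_i$ in $B_i$. Since $\partial_{q_i}Q=-2h_i(\sigma_i)$ and $\nabla_{\sigma_i}Q=-2q_i\nabla h_i(\sigma_i)$, we have
$$h_i=O(|x-\sigma_i|^2),\qquad\mathcal G^{p+1}=(\mathfrak aq_i)^{p+1}|x-\sigma_i|^{-2n}+O(|x-\sigma_i|^{2-2s-n}).\tag{4.3}$$
The last error is integrable because $s<1$. So $V(\theta)$ exists.

*Step 1: a second order expansion.* Define $\hat\theta\to\theta$ by $\hat q_i=\int_{B_i}F$ and $\hat q_i\hat\sigma_i=\int_{B_i}xF$. Put $\hat F=\sum\hat q_i\delta_{\hat\sigma_i}$ and $\Psi=\sum_jq_jK_X(\cdot,\sigma_j)$. Let $\Psi^\circ$ be obtained from $\Psi$ by subtracting, in each $B_i$, its first order Taylor polynomial at $\sigma_i$. We claim that
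$$\langle K_X;F\rangle=\langle K_X;\hat F\rangle+2\int_\Omega\Psi^\circ(\mu^{2s}\mathcal G^p+\varepsilon\mathcal G)+o(\mu^{2s}+|\varepsilon|).\tag{4.4}$$

The difference of the two brackets equals $\int\Psi_\varepsilon\,d(F-\hat F)$, where $\Psi_\varepsilon=K_X[F+\hat F]$. By Section 2.3, $\Psi_\varepsilon\to2\Psi$ uniformly in $\Omega$ and in $C^2(B_i)$. On $B_i$, the measure $F-\hat F$ annihilates affine functions. So we may subtract from $\Psi_\varepsilon$ its first order Taylor polynomial at $x_i$, which leaves a remainder $O(|x-x_i|^2)$.

The contribution of $\hat F$ is then negligible, because (3.5) gives $|\hat\sigma_i-x_i|=o(\mu^s)+O(|\varepsilon|)$. In the contribution of $F$ we can pass to the limit, since $U$ and $|x-x_i|^2U_+^p\le C|x-x_i|^{2-2s-n}$ are uniformly integrable on $B_i$. This proves (4.4).

*Step 2: the term $\langle K_X;\hat F\rangle$.* Put $e=\mu^{2s}+|\varepsilon|\ell(\mu)\to0$. Lemma 2.2, together with (4.1), (4.2) and (4.4), gives $|\nabla Q(\hat\theta)|\le Ce$.

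The function $Q$ is real analytic and $Q(\theta)=0$. By the Łojasiewicz inequality [Lo], $|Q|^\vartheta\le C|\nabla Q|$ near $\theta$ for some $\vartheta\in(0,1)$. Thus $Q(\hat\theta)=o(e)$. For the dilation field, (4.2) now gives
$$\langle K_X;\hat F\rangle=-mQ(\hat\theta)-\sum_i(\hat\sigma_i-\sigma_i)\cdot\nabla_{\sigma_i}Q(\hat\theta)=o(e).$$

*Step 3: conclusion.* For the dilation field, $\Psi=D_X\mathcal G+\frac m2\mathcal G$. In $B_i$ this equals $(x-\sigma_i)\cdot\nabla h_i+mh_i$, so $\Psi^\circ=\Psi$. Moreover,
$$\Psi\mathcal G^p=\frac m{2n}\operatorname{div}(X\mathcal G^{p+1})+\frac m2\mathcal G^{p+1}.$$
Integrating outside small balls and using (4.3), we obtain $\int\Psi\mathcal G^p=\frac m2V(\theta)$. Lemma 2.2 therefore reads
$$m\mu^{2s}V(\theta)+\varepsilon\Big[2\int\Psi\mathcal G+\frac{2s}n\int U^2\operatorname{div}X\Big]=o(e).$$

The bracket equals $(2s+o(1))\ell(\mu)$. For $n\ge4s$ this follows from (4.1) and $S(\theta)=1$. For $n<4s$ it follows from (4.1) and the identity $\int\Psi\mathcal G=\frac m2\int\mathcal G^2-\frac sn\int\mathcal G^2\operatorname{div}X$. Dividing by $\mu^{2s}$ finishes the proof. ∎

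## 5. Construction and uniqueness of solutions concentrating at several points

### 5.1. Finite dimensional reduction

Fix $\theta^0\in\Sigma_k$ and a small $\varrho>0$, and let $B_i=B(\sigma_i^0,\varrho)$. Let $\chi$ be a radial cutoff function, equal to $1$ on $B(0,2\varrho)$ and supported in $B(0,3\varrho)$. For all configurations $\theta$ in a small closed ball $N$ about $\theta^0$, the map
$$\Phi_\theta(x)=x+\sum_i\chi(x-\sigma_i^0)\big[\sigma_i-\sigma_i^0+(\lambda_i/\lambda_i^0-1)(x-\sigma_i^0)\big]$$
is a diffeomorphism of $\Omega$. With $J=\det D\Phi_\theta$, put
$$v=J^{\frac m{2n}}\,U\circ\Phi_\theta,\qquad G_\theta(x,y)=(J(x)J(y))^{\frac m{2n}}G(\Phi_\theta x,\Phi_\theta y)=:\Gamma(x-y)-H_\theta(x,y).$$
Then (3.3) is equivalent to $v=G_\theta[\mu^{2s}v_+^p+\varepsilon J^{2s/n}v]$.

We have $0<G_\theta\le C\Gamma$. Let $L$ be $H_\theta$ or any of its $\theta$-derivatives. It is symmetric and satisfies $|L|\le C|x-y|^{-m}$. Since $\Phi_\theta$ is a similarity on $B(\sigma_i^0,2\varrho)$, Lemma 2.1 gives
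$$|L|+|\nabla_yL|\le C\quad\text{on }\Omega\times B_i.\tag{5.1}$$
Consequently,
$$\|L[F]\|_\infty\le C|F|_*,\qquad\text{where }|F|_*:=\|F\|_{L^1(\Omega)}+\|F\|_{L^\infty(\Omega\setminus\bigcup B_i)}.\tag{5.2}$$

In this section $r=\mu+\min_i|x-\sigma_i^0|$. The symbol $o(1)$ refers to $(\mu,\varepsilon)\to0$ with $\varepsilon\in\mathbb R$, uniformly for $\theta\in N$. Put
$$W_i=\mu^{-m/2}w_{\lambda_i^0\mu,\sigma_i^0},\qquad W=\sum W_i,\qquad F_0=\mu^{2s}\sum W_i^p,\qquad P=p\mu^{2s}W^{p-1}.$$

Let $\zeta_0\ge0$ be a nonzero smooth radial function supported in $\{|y|<\min\lambda_i^0\}$, and let $\zeta_l=y_l\zeta_0$ for $1\le l\le n$. The matrix of the $L^2$ products of $\zeta_0,\dots,\zeta_n$ with $\partial_\lambda w,\partial_{\xi_1}w,\dots,\partial_{\xi_n}w$ at $(\lambda_i^0,0)$ is diagonal and invertible. We call it $\mathcal M_i$.

Set $Z_{il}=\mu^{-n}\zeta_l((\cdot-\sigma_i^0)/\mu)$. We look for $\phi\in C(\overline\Omega)$ and $c\in\mathbb R^{k(n+1)}$ such that
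$$v:=W+\phi=G_\theta[F],\qquad F:=\mu^{2s}v_+^p+\varepsilon J^{2s/n}v+c\cdot Z,\qquad\int\phi Z=0.\tag{5.3}$$
For $\max(0,m-2s)<\gamma<m$, we use the norms $\|\phi\|_\gamma=\sup r^\gamma|\phi|$ and $\|(\phi,c)\|_\gamma=\|\phi\|_\gamma+\mu^{\gamma-m}|c|$.

**Lemma 5.1.** *For small $\mu$, the problem*
$$\phi-G_\theta[P\phi+c\cdot Z]=h,\qquad\int\phi Z=\mathbf d$$
*has a unique solution, and $\|(\phi,c)\|_\gamma\le C(\|h\|_\gamma+\mu^\gamma|\mathbf d|)$.*

*Proof.* By the Fredholm alternative it suffices to prove the estimate. Suppose that $\mu\to0$, $\|(\phi,c)\|_\gamma=1$ and $\|h\|_\gamma+\mu^\gamma|\mathbf d|\to0$.

Then $|P\phi+c\cdot Z|\le C\mu^{2s}r^{-4s-\gamma}$, where $4s+\gamma>n$. By (2.2),
$$r^\gamma|\phi|\le o(1)+C(\mu/r)^{m-\gamma}.\tag{5.4}$$
Along a subsequence, $\mu^\gamma\phi(\sigma_i^0+\mu\,\cdot)\to\phi_i$ locally uniformly and $\mu^{\gamma-m}c\to\tilde c$. With $w=w_{\lambda_i^0,0}$, the bounded function $\phi_i$ satisfies
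$$\phi_i=\Gamma*\Big(pw^{p-1}\phi_i+\sum_l\tilde c_{il}\zeta_l\Big),\qquad\int\phi_i\zeta_l=0.$$

Test this equation with $pw^{p-1}\partial_\lambda w$ and $pw^{p-1}\partial_{\xi_l}w$. Since $\mathcal M_i$ is invertible, we get $\tilde c=0$. The nondegeneracy of $w$ and the constraints then give $\phi_i=0$. Together with (5.4), this shows that $\|(\phi,c)\|_\gamma\to0$, a contradiction. ∎

Call a sequence of functions $\phi$ *small* if $r^m\phi$ is bounded and tends to zero uniformly on $\{r\le R\mu\}$ for each $R$. A sequence bounded in $\|\cdot\|_\gamma$ is small.

**Proposition 5.2.** *For small $\mu$ and $|\varepsilon|$, problem (5.3) has a solution with $\|(\phi,c)\|_\gamma\le C$, of class $C^1$ in $(\mu,\varepsilon,\theta)$. Every small sequence of solutions of (5.3) eventually coincides with it. The corresponding function $u=\mu^{m/2}U$ satisfies the expansion (1.3) with $x_i=\sigma_i$.*

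*Proof.* Write $F=F_0+P\phi+c\cdot Z+\mathcal N(\phi)$, and put
$$E=G_\theta[F_0]-W=-H_\theta[F_0]-\Gamma*(F_01_{\mathbb R^n\setminus\Omega}).$$
By (5.2), $E$ is bounded. Problem (5.3) is the problem of Lemma 5.1 with $h=E+G_\theta[\mathcal N(\phi)]$ and $\mathbf d=0$. We have
$$|\mathcal N(0)|\le C\mu^{2s}r^{-4s}+C|\varepsilon|r^{-m}=o(r^{-\gamma-2s}),$$
$$r^{2s}|\mathcal N'(\phi)|\le C(\mu/r)^{2s}\big|(1+\phi/W)_+^{p-1}-1\big|+C|\varepsilon|.$$
The last expression tends to zero uniformly along every small sequence.

By (2.2), $\phi\mapsto G_\theta[\mathcal N(\phi)]$ therefore has Lipschitz constant $o(1)$ in $\|\cdot\|_\gamma$ along small sequences. The contraction principle gives existence and uniqueness. Also, Lemma 5.1 remains valid with $P+\mathcal N'(\phi)$ in place of $P$. The implicit function theorem then gives the $C^1$ dependence.

Finally, $F_1=F-F_0$ satisfies
$$|F_1|\le C\mu^{2s}r^{-4s-\gamma}+C|\varepsilon|r^{-m}.\tag{5.5}$$
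Hence $|F_1|_*=o(1)$ and $G_\theta[F_1]=o(r^{-m})$. Undoing the change of variables, we obtain (1.3) as in Section 3.3. ∎

If $c=0$ and $\varepsilon>0$, then $U=\sum_{j\ge0}\varepsilon^jG^{j+1}[\mu^{2s}U_+^p]>0$. In that case $u$ solves (1.1).

### 5.2. The reduced problem

For the solution of Proposition 5.2, define
$$\mathcal P(\mu,\varepsilon,\theta)=\langle\nabla_\theta H_\theta;F\rangle-\varepsilon\int\nabla_\theta(J^{2s/n})\,v^2\ \in\mathbb R^{k(n+1)}.$$

**Proposition 5.3.** *Let $n\ge4s$, and let $\mu$ and $|\varepsilon|$ be small.*

1. *$\mathcal P=0$ if and only if $c=0$.*
2. *If $\eta=\varepsilon\ell(\mu)$ stays bounded, then $\mathcal P=\nabla Q-\eta\nabla S+o(1)$ in $C^1(N)$.*
3. *If $n=4s$, then $\mu\partial_\mu\mathcal P=\varepsilon\ell_0(\nabla S+o(1))+O(\mu^s)$.*

*Proof.* (1) For a coordinate $\theta_a$, put $X=(\partial_{\theta_a}\Phi_\theta)\circ\Phi_\theta^{-1}$. Then
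$$\partial_{\theta_a}J=J\,(\operatorname{div}X)\circ\Phi_\theta,\qquad\partial_{\theta_a}G_\theta=(J(x)J(y))^{\frac m{2n}}K_X(\Phi_\theta x,\Phi_\theta y).$$
By (1.3), $U>0$ on the support of $X$. So Lemma 2.2 and a change of variables give
$$\mathcal P_{\lambda_i}=-\frac2{\lambda_i}\sum_lc_{il}\int Z_{il}\Big((x-\sigma_i^0)\cdot\nabla v+\frac m2v\Big),\qquad\mathcal P_{\sigma_i}=-\frac{2\lambda_i^0}{\lambda_i}\sum_lc_{il}\int Z_{il}\nabla v.$$
Multiply these by $\mu^m$ and $\mu^{m+1}$ respectively. Since $\mu^mv(\sigma_i^0+\mu\,\cdot)\to w_{\lambda_i^0,0}$, the coefficient matrix of $(c_{il})_l$ tends to $\mathcal M_i$, up to nonzero factors in its rows. It is therefore invertible.

(2) Differentiate (5.3) in $\theta$. We obtain the linearized problem with $\mathbf d=0$ and
$$h=-(\nabla_\theta H_\theta)[F]+\varepsilon G_\theta[\nabla_\theta(J^{2s/n})v].$$
By (5.2) and (2.2), $\|\nabla_\theta(\phi,c)\|_\gamma\le C$. So $\nabla_\theta F$ also obeys the bound (5.5), and $|\nabla_\theta F|_*=o(1)$.

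By (5.1) and (5.2), the first term of $\mathcal P$ then converges in $C^1(N)$ to
$$\sum_{i,j}q_i^0q_j^0\,\nabla_\theta H_\theta(\sigma_i^0,\sigma_j^0)=\nabla Q(\theta).$$
For the second term, note that $J^{2s/n}=(\lambda_i/\lambda_i^0)^{2s}$ on $B_i$ and $\int_{B_i}W^2=((\lambda_i^0)^{2s}+o(1))\ell(\mu)$. The terms containing $\phi$ or $\nabla_\theta\phi$, and the integrals outside the balls, are $O(\int_\Omega r^{-m-\gamma})=o(\ell(\mu))$.

Part (3) is proved in Appendix A. ∎

### 5.3. Proofs of Theorems 1.4 and 1.5

*Proof of Theorem 1.4.* Put $\eta^0=\frac m{2s}Q(\theta^0)>0$, so that $\nabla Q=\eta^0\nabla S$ at $\theta^0$. We impose the normalization
$$\varepsilon\ell(\mu)=\eta^0\quad\text{if }n>4s,\qquad\qquad S(\theta)=1\quad\text{if }n=4s.\tag{5.6}$$

Let $n>4s$. In the coordinates $\theta=(t\lambda,\sigma)$ with $(\lambda,\sigma)\in\Sigma_k$, we have $Q-\eta^0S=t^mQ(\lambda,\sigma)-\eta^0t^{2s}$. Its Hessian at $\theta^0$ is block diagonal. The blocks are $m(m-2s)Q(\theta^0)\neq0$ and the Hessian of $Q|_{\Sigma_k}$, so it is invertible. By Proposition 5.3(2), $\mathcal P$ has exactly one zero in a fixed neighborhood of $\theta^0$, and this zero tends to $\theta^0$.

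Let $n=4s$. Write $\mu=e^{-\eta/(\varepsilon\ell_0)}$ with $\eta$ near $\eta^0$, so that $\mu^s=o(\varepsilon)$. By Proposition 5.3(2) and (3), $\mathcal P\to\nabla Q-\eta\nabla S$ in $C^1$ as a function of $(\eta,\theta)\in\mathbb R\times\Sigma_k$. By nondegeneracy, the limit has an invertible differential at $(\eta^0,\theta^0)$. So $\mathcal P$ has exactly one zero in a fixed neighborhood of $(\eta^0,\theta^0)$, and it tends to that point.

In both cases the zero yields the family $u_\varepsilon^{\theta^0}$.

Now let $u_\varepsilon$ blow up at $\theta^0$, with scale $\mu_*$ and centers $x_i$. For $(t_i,\xi_i)$ near $(1,0)$, define $(\mu,\theta)$ by (5.6) and
$$\lambda_i\mu=t_i\lambda_i^0\mu_*,\qquad\sigma_i=x_i+\mu_*\xi_i.$$
By Theorem 1.2(1), $\theta\in N$. Form $v$ and $\phi=v-W$ from $U=\mu^{-m/2}u_\varepsilon$. By (1.3), uniformly in the parameters,
$$\mu^m\int\phi Z_{il}\to\int\zeta_l(y)\big[t_i^{m/2}w_{\lambda_i^0,0}(\xi_i+t_iy)-w_{\lambda_i^0,0}(y)\big]dy.$$
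Since $\mathcal M_i$ is invertible, the limit has a nondegenerate zero at $(t_i,\xi_i)=(1,0)$. By the Brouwer degree, we can choose $(t_i,\xi_i)\to(1,0)$ such that $\int\phi Z=0$.

Then $\phi$ is small and solves (5.3) with $c=0$. It is thus the solution of Proposition 5.2, and $\mathcal P=0$. Since $(\varepsilon\ell(\mu),\theta)\to(\eta^0,\theta^0)$, we conclude that $u_\varepsilon=u_\varepsilon^{\theta^0}$ eventually. ∎

*Proof of Theorem 1.5.* In a star-shaped domain, (1.1) has no solution for $\varepsilon=0$ [BrCPS]. So every sequence of solutions with $\varepsilon\to0^+$ has a subsequence that blows up.

At a critical point of $Q|_{\Sigma_k}$ we have $\nabla_\sigma Q=0$. Since $(\mathcal E+m)\Gamma(x-y)=0$, Lemma 2.1(2) gives
$$mQ=\sum_{i,j}q_iq_j(\mathcal E+m)H(\sigma_i,\sigma_j)>0.$$
Together with Theorem 1.2(1), this proves (1).

For (2), list the critical points up to permutation as $\theta_1,\theta_2,\dots$. By (1.3), two different families $u^{\theta_i}_\varepsilon$ and $u^{\theta_j}_\varepsilon$ differ for small $\varepsilon$. By Theorems 1.1, 1.2 and 1.4, every sequence of solutions with $\varepsilon\to0^+$ has a subsequence lying in one family.

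If the list were infinite, we could choose $\varepsilon_j\to0$ with $u_{\varepsilon_j}^{\theta_j}\ne u_{\varepsilon_j}^{\theta_i}$ for all $i<j$. This would contradict the subsequence property. So the list is finite, and the same property excludes further solutions for small $\varepsilon$.

For (3), we use a theorem of Liang and Wang [LW, Theorems 1.3 and 1.6]: in a smooth bounded convex domain with $n\ge2$, the function $\tau$ has a minimum point $x_*$ and $D^2\tau>0$ everywhere. For $n=1$ and $\Omega=(0,1)$, the same follows from symmetry, (2.1), and the formula
$$G_\kappa(x,x)=\frac{\cosh\sqrt\kappa-\cosh(\sqrt\kappa(2x-1))}{2\sqrt\kappa\sinh\sqrt\kappa}.$$

We now argue as Grossi and Takahashi [GT] do for $s=1$. At a critical point,
$$0=\sum_iq_i^2(\sigma_i-x_*)\cdot\nabla\tau(\sigma_i)-\sum_{i\ne j}q_iq_j\,\mathcal EG(\sigma_i,\sigma_j).$$
The first sum is nonnegative, and $\mathcal EG<-mG<0$ by Lemma 2.1(2). Hence $k=1$ and $\sigma_1=x_*$. This critical point is nondegenerate, so (2) applies. ∎

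## 6. A domain in which the second rate occurs

We first study a periodic chain of poles in a straight tube. We then bend the tube into a torus.

For $1\le b\le1.1$, let $T_b=\{x\in\mathbb R^n:|x_2|<b/2,\ |x_3|<b/2\}$, with Green's function defined by (2.1). Let $\Lambda$ be the lattice of the points $z=(j_1,bj_2,bj_3,0,\dots,0)$ with $j\in\mathbb Z^3$. Put $\varsigma(z)=(-1)^{j_2+j_3}$, and write $\sum'$ for a sum over $\Lambda\setminus\{0\}$. For large $n$, the method of images in $T_b$ gives
$$\mathcal G_\infty:=\sum_{j\in\mathbb Z}G(\cdot,je_1)=\sum_{z\in\Lambda}\varsigma(z)\Gamma(\cdot-z),$$
$$\rho(t,b):=\tau(te_2)-\sum_{j\ne0}G(te_2,te_2+je_1)=-{\sum}'\varsigma(z)\,\Gamma\big(z-(1-(-1)^{j_2})te_2\big).$$
Let $D=T_b\cap\{|x_1|<1/2\}$. It is the Voronoi cell of $0$ in $\Lambda$.

**Lemma 6.1.** *There is $n_0$ such that for all $n\ge n_0$ and $s\in(0,1)$, some $b_*\in(1,1.1)$ has the following properties. At $(t,b)=(0,b_*)$,*
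$$\rho=\partial_t\rho=0,\qquad\partial_b\rho<0,\qquad\partial_t^2\rho>0,\qquad V_\infty:=\int_{\mathbb R^n}\big(1_D\,\mathcal G_\infty^{p+1}-\Gamma^{p+1}\big)<0.$$

The proof is given in Appendix B.

*Proof of Theorem 1.3.* *Step 1: the tori.* Let $R_k=k/2\pi$ and $y_2=|(x_1,x_2+R_k)|-R_k$, and put
$$\Omega^{k,b}=\Big\{x:\ (2y_2/b)^{2k}+(2x_3/b)^{2k}+\frac1k\sum_{l\ge4}x_l^2<1\Big\}.$$
For large $k$ this is a smooth solid torus with axis $\{x_1=0,\ x_2=-R_k\}$.

For $-k/2<j\le k/2$, let $\sigma_j(t)$ be the image of $te_2$ under the rotation by the angle $2\pi j/k$ about the axis. With a suitable orientation, $\sigma_j(t)\to te_2+je_1$ as $k\to\infty$. Also $|\sigma_j-\sigma_0|\ge|j|/2$. In $\Omega^{k,b}$, put
$$\rho_k(t,b)=\tau(\sigma_0)-\sum_{j\ne0}G(\sigma_0,\sigma_j),\qquad\mathcal G_k=\sum_jG(\cdot,\sigma_j).$$

Let $k\to\infty$ and $b_k\to b$. The domains $\Omega^{k,b_k}$ eventually contain each compact subset of $T_b$, and eventually avoid each compact subset of $\mathbb R^n\setminus\overline{T_b}$. Since $T_b$ is Lipschitz, the Dirichlet resolvents converge in $L^2(\mathbb R^n)$.

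The bounds in the proof of Lemma 2.1 and dominated convergence in (2.1) then show that the functions $H$ converge in $C^\infty_{\rm loc}(T_b\times T_b)$. The same argument gives continuity in $b$ for fixed $k$. By Lemma 2.1, the $j$-th term of each sum is $O(|j|^{-m})$, together with its derivatives. Therefore $\rho_k$ and its $t$-derivatives converge uniformly to those of $\rho$ near $(0,b_*)$.

By Lemma 6.1, $(0,b_*)$ is a nondegenerate zero of $(\rho,\partial_t\rho)$. The Brouwer degree gives points $(t_k,b_k)\to(0,b_*)$ at which $\rho_k=\partial_t\rho_k=0$ and $\partial_t^2\rho_k>0$.

*Step 2: a configuration with $Q=0$ and $V<0$.* In $\Omega^{k,b_k}$, let $\theta(t)\in\Sigma_k$ have the points $\sigma_j(t)$ and equal weights $q_j=q$. Then $Q(\theta(t))=kq^2\rho_k(t,b_k)$.

Consider the group generated by the rotation by $2\pi/k$ and by the reflections in $x_1,x_3,\dots,x_n$. It acts on configurations, with the corresponding relabeling of the indices. At $\theta(t)$, its invariant directions are spanned by $\theta'(t)$ and the common dilation of the $\lambda_j$. Hence $Q=0$ and $\nabla Q=0$ at $\theta^0=\theta(t_k)$.

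Let $D_k$ be the set of points of the torus which are closer to $\sigma_0$ than to the other $\sigma_j$. By symmetry,
$$\frac{V(\theta^0)}{kq^{p+1}}=\int_{\mathbb R^n}\big(1_{D_k}\mathcal G_k^{p+1}-\Gamma(\cdot-\sigma_0)^{p+1}\big).$$
Near $\sigma_0$, the integrand is $O(|x-\sigma_0|^{2-2s-n})$ uniformly in $k$, as in (4.3). On $D_k$ we have $|x-\sigma_j|\ge\max(|x-\sigma_0|,|j|/4)$. So $\mathcal G_k\le C|x-\sigma_0|^{1-m}$ on $D_k$ away from $\sigma_0$, and $(m-1)(p+1)>n$.

By dominated convergence, the integral tends to $V_\infty<0$. We fix a large $k$ with $V(\theta^0)<0$, and take $\Omega=\Omega^{k,b_k}$.

*Step 3: the solutions.* Apply Section 5 at $\theta^0$, with $\theta=\theta(t)$ and $\varepsilon=\eta/\ell(\mu)$, where $|\eta|\le1$. By the uniqueness in Proposition 5.2, the reduction is equivariant. So $\mathcal P$ vanishes as soon as its components in the two invariant directions vanish.

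By Proposition 5.3(2), as $\mu\to0$ these components converge uniformly to
$$\big(mkq^2\rho_k(t,b_k)-2s\eta,\ \ kq^2\partial_t\rho_k(t,b_k)\big).$$
This map has a nondegenerate zero at $(\eta,t)=(0,t_k)$. By the Brouwer degree, for each small $\mu$ we obtain a solution of (3.3), and these solutions satisfy (1.3) at $\theta^0$.

Section 4 applies whatever the sign of $\varepsilon$, and it gives
$$c_2\,\varepsilon\mu^{-m}\to-\frac m{2s}V(\theta^0)>0.$$
Thus $\varepsilon>0$ for small $\mu$, so these functions solve (1.1). Since $\mu^m\|u\|_\infty^2$ has a finite positive limit, the proof is complete. ∎

## Appendix A. Proof of Proposition 5.3(3)

Here $m=2s$ and $p=3$. Take $\gamma=s/2$ and $\gamma'=3s/2$. A dot denotes $\mu\partial_\mu$.

We have $|\dot W|\le C\mu^2r^{-m-2}$ and $|\dot F_0|\le C\mu^{2s}r^{-n-2s}$. The integral $\int_{\mathbb R^n}\mu^{2s}W_i^3$ does not depend on $\mu$, so $\int_{B_i}\dot F_0=O(\mu^{2s})$. Also $\int_{B_i}r|\dot F_0|=O(\mu^s)$. By (5.1), $L[\dot F_0]$ and $\dot E$ are uniformly $O(\mu^s)$.

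Differentiate the relations $\phi=E+G_\theta[F_1]$ and $\int\phi Z=0$. We have
$$\dot F_1=(P+\mathcal N'(\phi))\dot\phi+\dot c\cdot Z+R,$$
where
$$R=2s\mu^{2s}\Big(v_+^3-\sum W_i^3\Big)+3\mu^{2s}\Big(v_+^2\dot W-\sum W_i^2\dot W_i\Big)+\varepsilon J^{1/2}\dot W+c\cdot\dot Z.$$
The bound $\|(\phi,c)\|_\gamma\le C$ gives
$$|R|\le C\mu^{2s}r^{-4s-\gamma}\le C\mu^sr^{-\gamma'-2s},\qquad\mu^{\gamma'}\Big|\int\phi\dot Z\Big|\le C\mu^s.$$
The linear estimate with the exponent $\gamma'$ yields $\|(\dot\phi,\dot c)\|_{\gamma'}\le C\mu^s$. Hence $|\dot F_1|_*\le C\mu^s$. So the dot derivative of $\langle\nabla_\theta H_\theta;F\rangle$ is $O(\mu^s)$.

For the second term of $\mathcal P$, we have $\int(|\phi\dot W|+|v\dot\phi|)=O(\mu^s)$. Moreover $W\dot W\to0$ uniformly outside the balls, and
$$2\int_{B_i}W\dot W\to-2m\mathfrak c^2(\lambda_i^0)^{2s}\int_{\mathbb R^n}\frac{dy}{(1+|y|^2)^{m+1}}=-\ell_0(\lambda_i^0)^{2s}.$$
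Therefore the dot derivative of $\int\nabla_\theta(J^{1/2})v^2$ is $-\ell_0\nabla S+o(1)$. ∎

## Appendix B. Proof of Lemma 6.1

All limits are taken as $n\to\infty$, uniformly in $s$. Call the six points $\pm e_1,\pm be_2,\pm be_3$ *near*, and the other nonzero points of $\Lambda$ *far*. Far points satisfy $|z|\ge\sqrt2$. As $\Lambda$ has rank three, the sum of $|z|^{-m/3}$ over the far points is exponentially small.

It follows that $\rho(0,b)/\mathfrak a=4b^{-m}-2+o(1)$. So $\rho(0,\cdot)$ has a zero $b=b_*$ with $b^m\to2$. There $\partial_t\rho=0$ by symmetry, and
$$\partial_b\rho/\mathfrak a=-4mb^{-m-1}+o(1)<0,\qquad\partial_t^2\rho/\mathfrak a=8m(m+1)b^{-m-2}+o(1)>0.$$

To estimate $V_\infty$, we substitute $y=x/|x|^2$. With $z^*=z/|z|^2$, put
$$g_z(y)=|z|^{-m}|y-z^*|^{-m},\qquad g={\sum}'\varsigma(z)g_z,\qquad B_z=\{g_z>1\},\qquad E=\bigcup_{z\neq0} B_z.$$
Then $\Gamma(x-z)/\Gamma(x)=g_z(y)$, and $D$ corresponds to the complement $E^c$. Hence
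$$\mathfrak a^{-p-1}V_\infty=\int_{E^c}\big((1+g)^{p+1}-1\big)-|E|,\qquad\text{with }1+g\ge0\text{ on }E^c.\tag{B.1}$$
Direct integration gives
$$|B_z|=\omega_n|z|^{-n},\qquad\int_{B_z}g_z=\frac n{2s}|B_z|,\qquad\int_{B_z^c}g_z^2=\frac n{n-4s}|B_z|.$$
Also $\sum'|z|^{-n}\to4$.

*The cross terms.* Let $\tilde g_z=\min(g_z,1)$, so that $\|\tilde g_z\|_2^2\le3\omega_n|z|^{-n}$. We claim that
$$I:=\sum_{z\ne z'}\int\tilde g_z\tilde g_{z'}=o(\omega_n).$$
Pairs containing a far point are handled by the Cauchy–Schwarz inequality.

For two near points, $|z^*-z'^*|\ge1.28$. So $B(z^*,1.1)\cap B(z'^*,1.1)$ lies in a ball of radius $0.9$, and it contributes at most $0.9^n\omega_n$. The integral of $g_z^2$ outside $B(z^*,1.1)$ is at most $2\omega_n1.1^{4-n}$. The Cauchy–Schwarz inequality now proves the claim.

Consequently,
$$|E|\ge{\sum}'|B_z|-I=(4+o(1))\omega_n,\qquad\int_{E^c}g^2\le{\sum}'\int_{B_z^c}g_z^2+I=(4+o(1))\omega_n.\tag{B.2}$$
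Since $g_z\le1$ on $E^c$, Minkowski's inequality also gives $\int_{E^c}|g|^3\le C\omega_n$, with an absolute constant $C$.

*The linear term.* The function $g$ is the Riesz potential of the measure $\sum'\varsigma(z)|z|^{-m}\delta_{z^*}$. This measure is even and compactly supported, and its total mass is zero because $\rho(0,b_*)=0$. So $g=O(|y|^{-m-2})$ at infinity, and $g$ is integrable. Its Fourier transform is $O(|\xi|^{2-2s})$ at the origin, whence $\int_{\mathbb R^n}g=0$. Therefore
$$-\int_{E^c}g=\int_Eg=\frac{n\omega_n}{2s}{\sum}'\varsigma(z)|z|^{-n}+O(I).$$
Using $\sum'\varsigma(z)|z|^{-m}=0$ once more, we find
$$\frac n{2s}{\sum}'\varsigma(z)|z|^{-n}=-n{\sum}'\varsigma(z)|z|^{-m}\frac{1-|z|^{-2s}}{2s}=4b^{-m}n\log b+o(1)\to2\log2.\tag{B.3}$$

*Conclusion.* For $g\ge-1$ and $1<p\le2$, Taylor's formula gives
$$(1+g)^{p+1}-1\le(p+1)g+\frac{p(p+1)}2\big(g^2+(p-1)|g|^3\big).$$
Since $p\to1$, (B.1)–(B.3) yield $\mathfrak a^{-p-1}V_\infty\le(-4\log2+o(1))\,\omega_n$. This is negative for large $n$. ∎

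## References

[BLR] A. Bahri, Y.Y. Li, O. Rey, *On a variational problem with lack of compactness: the topological effect of the critical points at infinity*, Calc. Var. 3 (1995).

[BCPS] B. Barrios, E. Colorado, A. de Pablo, U. Sánchez, *On some critical problems for the fractional Laplacian operator*, J. Differential Equations 252 (2012).

[BrCPS] C. Brändle, E. Colorado, A. de Pablo, U. Sánchez, *A concave-convex elliptic problem involving the fractional Laplacian*, Proc. Roy. Soc. Edinburgh A 143 (2013).

[CS] L. Caffarelli, L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. PDE 32 (2007).

[CLP] D. Cao, P. Luo, S. Peng, *The number of positive solutions to the Brezis–Nirenberg problem*, arXiv:2003.03673.

[CLO] W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006).

[CK] W. Choi, S. Kim, *Classification of finite energy solutions to the fractional Lane–Emden–Fowler equations with slightly subcritical exponents*, arXiv:1509.07971.

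[CKL] W. Choi, S. Kim, K.-A. Lee, *Asymptotic behavior of solutions for nonlinear elliptic problems with the fractional Laplacian*, arXiv:1308.4026.

[DDS] J. Dávila, M. del Pino, Y. Sire, *Nondegeneracy of the bubble in the critical case for nonlocal equations*, Proc. Amer. Math. Soc. 141 (2013).

[DFM] M. del Pino, P. Felmer, M. Musso, *Two-bubble solutions in the super-critical Bahri–Coron's problem*, Calc. Var. 16 (2003).

[DIS] F. De Marchis, I. Ianni, A. Saldaña, *Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains*, arXiv:2611.28503.

[DK] N. De Nitti, T. König, *Critical functions and blow-up asymptotics for the fractional Brezis–Nirenberg problem in low dimension*, arXiv:2111.13417.

[FLN] D. de Figueiredo, P.-L. Lions, R. Nussbaum, *A priori estimates and existence of positive solutions of semilinear elliptic equations*, J. Math. Pures Appl. 61 (1982).

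[GT] M. Grossi, F. Takahashi, *Nonexistence of multi-bubble solutions to some elliptic equations on convex domains*, J. Funct. Anal. 259 (2010).

[H] Z.-C. Han, *Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent*, Ann. Inst. H. Poincaré Anal. Non Linéaire 8 (1991).

[JLX] T. Jin, Y.Y. Li, J. Xiong, *On a fractional Nirenberg problem, part I*, J. Eur. Math. Soc. 16 (2014).

[KL1] T. König, P. Laurain, *Multibubble blow-up analysis for the Brezis–Nirenberg problem in three dimensions*, arXiv:2208.12337.

[KL2] T. König, P. Laurain, *Fine multibubble analysis in the higher-dimensional Brezis–Nirenberg problem*, arXiv:2211.00595.

[L] Y.Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004).

[LZ] Y.Y. Li, L. Zhang, *Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations*, J. Anal. Math. 90 (2003).

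[LW] X. Liang, W. Wang, *Convexity of inverse spectral Green kernels and nondegeneracy of Robin centers in convex domains*, arXiv:2609.29288.

[Lo] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.

[NPX] M. Niu, Z. Peng, J. Xiong, *Compactness of solutions to nonlocal elliptic equations*, arXiv:1707.01198.

[PRV] A. Pistoia, G. M. Rago, G. Vaira, *Multi-bubble solutions for the Brezis–Nirenberg problem in four dimensions*, arXiv:2505.24387.

[R] O. Rey, *The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent*, J. Funct. Anal. 89 (1990).

[ST] P. R. Stinga, J. L. Torrea, *Extension problem and Harnack's inequality for some fractional operators*, Comm. PDE 35 (2010).
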